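\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Local Markov chains for perfect matchings\\ in general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how quickly the perfect matchings of a general graph can be sampled by a local Markov chain, when the graph may first be reweighted and enlarged. Every graph on $n$ vertices can be completed, with little effect on the distribution of its perfect matchings, so that the switch chain mixes in time $n^{O(\log n)}$. For bipartite graphs the time is polynomial. Our main result is a matching lower bound. There are cubic graphs with polynomially bounded edge weights on which, after any such modification, every chain that changes at most $n^{0.99}$ edges in a step has mixing time $n^{\Omega(\log n)}$. Thus the long cycle exchanges in the recent approximation scheme for general graphs cannot be replaced by local moves.
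\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{switch chain} of Diaconis, Graham and Holmes~\cite{DGH} moves between the perfect matchings of a graph by replacing two edges at a time. Dyer, Jerrum and M\"uller~\cite{DJM} proved that it mixes rapidly on monotone bipartite graphs, and Dyer and M\"uller~\cite{DM} carried the analysis over to nonbipartite graphs. They characterised the hereditary classes on which the chain is ergodic, proved rapid mixing for quasimonotone graphs, and found chordal permutation graphs on which mixing takes exponential time. So the chain cannot be applied to an arbitrary graph as it stands.

More general algorithms alter the problem before running a chain. Broder~\cite{Broder} and Jerrum and Sinclair~\cite{JS} allow two uncovered vertices, or \emph{holes}. Jerrum, Sinclair and Vigoda~\cite{JSV} also put small weights on the non-edges, and learn a weight for each pair of holes. This deals with every bipartite graph, using a chain that changes few edges in a step. \v{S}tefankovi\v{c}, Vigoda and Wilmes~\cite{SVW} showed that no weighting of the pairs of holes deals with all nonbipartite graphs. A fully polynomial randomized approximation scheme for general graphs was obtained in September 2026 by OpenAI~\cite{OpenAI}, and its proof was simplified by Liu and Meng~\cite{LM}. This algorithm also completes the graph with light edges, but its chain is of a different kind. It keeps many matchings, and two of them may trade a whole alternating cycle in one step.

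This leaves open whether a simple local chain, of the kind studied in~\cite{DGH,DJM,DM}, could do the same job on a suitably modified graph. We show that it cannot, and we find the time required up to the constant in the exponent. In section~\ref{sec:upper}, we prove that every graph has a completion on which the switch chain mixes in time $n^{O(\log n)}$ (Theorem~\ref{thm:upper}), and in polynomial time if the graph is bipartite (Theorem~\ref{thm:bip}). Section~\ref{sec:lower} contains the main result, Theorem~\ref{thm:lower}. This is a lower bound of $n^{\Omega(\log n)}$, which holds even if we may choose all the edge weights, add any number of vertices and edges, and use any chain that changes at most $n^{1-\gamma}$ of the original edges in a step, for fixed $\gamma>0$. In section~\ref{sec:reject}, we show that a completion cannot escape this bound by using rejection sampling.

Completion by hierarchical weights is due to OpenAI~\cite{OpenAI}, and the division of an alternating cycle into intervals at its light edges is taken from~\cite{LM}. The upper bound combines these ideas with canonical paths~\cite{JS,Sinclair} and the evaluation order of Sethi and Ullman~\cite{SU}. The bipartite case is close to~\cite{JSV}, and is included for contrast. The lower bound uses recursive majority, as did Berger, Kenyon, Mossel and Peres~\cite{BKMP} for the Ising model on a tree.

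Our results concern what local chains can do, and do not give a faster algorithm than~\cite{OpenAI}. The closest earlier lower bound is that of~\cite{SVW}, and neither result contains the other. Theirs is exponential, holds for simple unweighted graphs, and allows arbitrary weights on two holes. Ours allows any number of holes and any auxiliary graph, and is tight. Our examples in section~\ref{sec:lower} have integer weights at most $n^4$, so they are unweighted multigraphs of polynomial size. We have not proved the bound for simple unweighted graphs.

\subsection{Notation and definitions}\label{sec:notation}

Throughout, $G=(V,E)$ has an even number $n\geq4$ of vertices, and $\log$ is to base~2. A \emph{weighting} $a$ gives a weight $a_{uv}\geq 0$ to each pair of vertices, with zero for a non-edge. For a set of pairs $M$, let $a(M)=\prod_{e\in M}a_e$. We write $+$ for the union of multisets, and $\oplus$ for symmetric difference.

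For $U\subseteq V$, let $Z_a(U)$ be the total weight of the perfect matchings of $U$, and let $Z_a=Z_a(V)$. We assume $Z_a>0$. A \emph{random perfect matching} has distribution $\pi_a(M)=a(M)/Z_a$. Let $g(U)=Z_a(V\sm U)/Z_a$, and abbreviate $g(\{u,v\})$ to $g(uv)$, and similarly for larger sets. Then $a_eg(e)\leq1$ is the probability that $e\in M$. \emph{Scaling} a vertex multiplies the weights at that vertex by a positive constant. This changes neither $\pi_a$ nor $a_eg(e)$.

The following inequality is standard.

\begin{lemma}\label{lem:swap}
In any weighted graph, if $u\in U\oplus U'$, then
\[ Z_a(U)Z_a(U')\ \leq \sum_{v\in (U\oplus U')\sm\{u\}} Z_a(U\oplus\{u,v\})\,Z_a(U'\oplus\{u,v\}). \]
\end{lemma}
\begin{proof}
The union of perfect matchings of $U$ and $U'$ contains an alternating path from $u$ to another vertex $v\in U\oplus U'$. Exchanging its edges between the two matchings is injective, and preserves the product of their weights.
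\end{proof}

\subsection{Local chains and the switch chain}\label{sec:switch}

We use the Metropolis form of the switch chain. From a perfect matching $M$ of positive weight, one step is as follows.

\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item With probability $1/2$, stay at $M$.
\item Otherwise choose $v,v'\in V$ independently and uniformly, and let $uv,u'v'\in M$.
\item If $u,v,u',v'$ are distinct, let $M'=(M\sm\{uv,u'v'\})\cup\{uv',u'v\}$, and move to $M'$ with probability $\min\{1,a(M')/a(M)\}$. In all other cases, stay at $M$.
\end{enumerate}

The change from $M$ to $M'$ is a \emph{switch}. The chain is reversible with respect to $\pi_a$, and its transition matrix $P$ satisfies
\begin{equation}\label{eq:rate}
\pi_a(M)P(M,M')\ \geq\ \min\{\pi_a(M),\pi_a(M')\}/(2n^2).
\end{equation}

Let $G$ have weighting $w$. A \emph{host} for $G$ is any weighted graph $H$ containing the edges of $G$, with arbitrary weights, such that the following holds. If $M$ is a random perfect matching of $H$, then the distribution of $M\cap E$ is within variation distance $1/50$ of $\pi_w$. There is no bound on the size of $H$. A Markov chain is \emph{$L$-local} if its stationary distribution is that of a random perfect matching of $H$, and every transition $M\to M'$ has $|(M\oplus M')\cap E|\leq L$. It need not be reversible. The switch chain is $4$-local.

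These definitions cover chains on tuples of matchings, since a tuple is a perfect matching of a disjoint union. They also cover chains on all matchings, with a weight for each uncovered vertex. To see this, join each vertex, by an edge of that weight, to one corner of a new triangle, and link the triangles into a path through their other corners. Every matching then extends to exactly one perfect matching.

Let $\tmix$ be the time to come within variation distance $1/4$ of the stationary distribution $\pi$, from the worst initial state. Let $\trel$ be the reciprocal of the spectral gap. We need two standard bounds. First, suppose a lazy reversible chain has a path of at most $\Lambda$ transitions from $X$ to $Y$, for all states $X,Y$. Then~\cite{Sinclair,LPW}
\begin{equation}\label{eq:paths}
\trel\leq\Lambda\max_{(M,M')}\frac{\sum\pi(X)\pi(Y)}{\pi(M)P(M,M')},\qquad
\tmix\leq\big\lceil\trel\ln(4/\pi_{\min})\big\rceil,
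\end{equation}
where the sum is over the pairs whose path uses the transition $(M,M')$. Second, for any chain and any set of states $\cS$, we have~\cite[Thm.~7.3]{LPW}
\begin{equation}\label{eq:cond}
\tmix\ \geq\ \frac{\min\{\pi(\cS),1-\pi(\cS)\}}{4Q(\cS)},\qquad\text{where }\
Q(\cS)=\sum_{M\in\cS,\,M'\notin\cS}\pi(M)P(M,M').
\end{equation}

\section{Mixing of the switch chain in a completed graph}\label{sec:upper}

In this section, $w$ takes nonnegative integer values at most $W$. We fix $0<\eps<1$, and let $\eta=\eps/n^2$.

\subsection{Completions}

A \emph{completion} of $w$ is a weighting $a=w+b$ with $b\geq0$. If $Z_w\geq(1-\eps)Z_a$, then $\pi_a\geq(1-\eps)\pi_w$ pointwise. So, for $\eps\leq1/50$, such a completion is a host.

\begin{lemma}\label{lem:complete}
There is a completion with $Z_w\geq(1-\eps)Z_a$, and $a_eg(e)\geq\eta/2$ for every pair $e$. Each $b_e$ is a power of $2$, with $|\log b_e|=O(n\eta^{-1}\log(nW))$.
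\end{lemma}
\begin{proof}
Let $\Phi=\eta\sum_e\ln b_e-\ln Z_a$. We claim that $\Phi\leq0$. If $\sum_e\ln b_e\leq0$, this follows from $Z_a\geq Z_w\geq1$. Otherwise, averaging over the perfect matchings of the complete graph gives one, $M$, with $\ln b(M)\geq\sum_e\ln b_e/(n-1)\geq\eta\sum_e\ln b_e$. Since $Z_a\geq b(M)$, the claim follows.

Start with all $b_e=1$, so that $\Phi\geq-n\ln(n(W+1))$. Let $p_e=b_eg(e)$. Multiplying $b_e$ by $t$ multiplies $Z_a$ by $1+(t-1)p_e$. If some $p_e<\eta/2$, we double $b_e$, and $\Phi$ increases by at least $\eta(\ln2-1/2)$. If some $p_e>2\eta$, we halve $b_e$, and $\Phi$ increases by at least $\eta(1-\ln2)$. So, after $O(n\eta^{-1}\log(nW))$ steps, every $p_e$ lies in $[\eta/2,2\eta]$.

Now $a_eg(e)\geq p_e\geq\eta/2$. Expanding each factor $w_e+b_e$ in $Z_a$, the terms that use $b_e$ have total weight $p_eZ_a$. Hence $Z_w/Z_a\geq1-\sum_ep_e\geq1-\eps$.
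\end{proof}

With thresholds $0.6\eta$ and $1.8\eta$, this procedure needs $p_e$ only to within a factor of $1.1$. So the completion can be found in randomized polynomial time using~\cite{OpenAI}.

\subsection{Hierarchical weights}

A positive weighting $B$ is \emph{hierarchical} if $B_{uv}\geq\min\{B_{ux},B_{xv}\}$ for all distinct $u,v,x$. For each $t$, the pairs with $B_{uv}\geq t$ then form disjoint cliques. We call these the \emph{$t$-classes}, and include single vertices.

\begin{lemma}\label{lem:hier}
Suppose $a_eg(e)\geq\eta/2$ for every pair $e$. Then, after scaling, there is a hierarchical $B$ with $B/r\leq a\leq B$, where $r=4n/\eta$.
\end{lemma}
\begin{proof}
Fix a vertex $o$, and scale the others so that $g(ox)=1$ for all $x\neq o$. For distinct $u,v,x\neq o$, Lemma~\ref{lem:swap} gives
\begin{equation}\label{eq:four}
g(uv)g(ox)\ \leq\ g(uvox)+g(ux)g(ov)+g(uo)g(vx).
\end{equation}
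We have $a_{ux}g(uvox)\leq g(ov)=1$ and $a_{ux}g(ux)\leq1$. Therefore $g(uv)\leq g(xv)+2/a_{ux}$.

For $u,v\neq o$, let $B_{uv}$ be the largest $t$ such that some path from $u$ to $v$ avoids $o$ and has all weights at least $t$. This is hierarchical, and $B_{uv}\geq a_{uv}$. Summing the last inequality along the path gives $g(uv)\leq2n/B_{uv}$. Hence $a_{uv}\geq B_{uv}/r$.

Finally, $\eta/2\leq a_{ox}\leq1$ for all $x\neq o$. Let $\beta$ be the least value of $B$ defined so far. Scale $o$ by $\beta$, and put $B_{ox}=\beta$.
\end{proof}

Fix a hierarchical $B$, and a rule for breaking ties. If $|U|$ is even, the \emph{greedy matching} $\Gamma(U)$ is formed by repeatedly removing from $U$ a pair with the largest value of $B$. The number of its edges with $B_e\geq t$ is
\begin{equation}\label{eq:greedy}
\textstyle\sum_K\lfloor|U\cap K|/2\rfloor,
\end{equation}
where $K$ runs over the $t$-classes.

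\begin{lemma}\label{lem:greedy}
Any perfect matching of $U$ can be changed into $\Gamma(U)$ by at most $|U|/2$ switches, none of which decreases its $B$-weight.
\end{lemma}
\begin{proof}
Let $uv$ be the first greedy pair. If the matching contains $uu'$ and $vv'$ instead, switch these to $uv$ and $u'v'$. We have $B_{uv}\geq\max\{B_{uu'},B_{vv'}\}$, and therefore $B_{u'v'}\geq\min\{B_{uu'},B_{vv'}\}$. So the weight does not decrease. Continue with $U\sm\{u,v\}$.
\end{proof}

\subsection{Canonical paths}

Our path from $X$ to $Y$ will treat the cycles of $X\oplus Y$ one at a time, in order of their smallest vertices. Let $M$ be on the part of the path that treats the cycle $C$. A \emph{$(q,\rho)$-encoding} of $M$ is a perfect matching $M^*$ such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $(M,M^*)$ agrees with $(Y,X)$ on the cycles before $C$, and with $(X,Y)$ everywhere else outside $C$;
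\item $M+M^*$ is obtained from $X+Y$ by replacing at most $q$ edges of $C$ by other pairs;
\item $a(X)a(Y)\leq\rho\,a(M)a(M^*)$.
\end{enumerate}

\begin{lemma}\label{lem:encode}
If every path has at most $n^2$ switches, and every matching on it has a $(q,\rho)$-encoding, then $\trel\leq2\rho\,n^{4q+6}$.
\end{lemma}
\begin{proof}
Record the edges removed and the pairs added in (b), and one edge of $X$ in $C$. There are at most $n^{4q+2}$ such records. From $M$, $M^*$ and the record we can recover $X+Y$, the cycle $C$, and the edges of $X$ on $C$. Then (a) determines $X$ and $Y$. So, by (c), the pairs whose path visits $M$ satisfy $\sum\pi_a(X)\pi_a(Y)\leq\rho\,n^{4q+2}\pi_a(M)$. Apply this to the less probable end of each transition, and use \eqref{eq:rate} and~\eqref{eq:paths}.
\end{proof}

\begin{lemma}\label{lem:hiermix}
If $B$ is hierarchical and $B/r\leq a\leq B$, then $\trel\leq2n^6(rn^4)^{4\log n}$.
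\end{lemma}
\begin{proof}
Let $C$ be the current cycle. Delete an edge of $C$ with least $B$-weight, and call the resulting path a \emph{block}. Recursively split each block with more than one vertex into two blocks, by deleting an edge of least $B$-weight. The blocks form a binary tree, so any two are nested or disjoint.

List the vertices of $C$ by a depth-first search of this tree which always enters the larger child first. Let $S_i$ be the set of the first $i$ vertices. For $i<|C|$, the set $S_i$ is the disjoint union of at most $\log n$ blocks, one for each time the path to the next vertex enters a second child. Call these blocks \emph{finished}. Let $F_i$ be the set of edges of $C$ which have exactly one end in some finished block, and let $F_{|C|}=\emptyset$. Thus $|F_i|\leq2\log n$, and every edge of $C$ between $S_i$ and its complement is in $F_i$.

On $C$, let $P_i$ consist of the edges of $Y\sm F_i$ inside $S_i$, and the edges of $X\sm F_i$ outside $S_i$. Define $P_i^*$ in the same way, with $X$ and $Y$ interchanged. Outside $C$, define both as in (a). These are matchings, and $P_i+P_i^*+F_i=X+Y$. Let $U_i$ and $U_i^*$ be their sets of holes, and put
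\[ N_i=P_i\cup\Gamma(U_i),\qquad N_i^*=P_i^*\cup\Gamma(U_i^*). \]
We claim that
\begin{equation}\label{eq:product}
B(N_i)B(N_i^*)\ \geq\ B(X)B(Y).
\end{equation}

The multiset $\Gamma(U_i)+\Gamma(U_i^*)$ has $|F_i|$ edges. So it suffices to show that, for every $t$, it has at least as many edges of $B$-weight at least $t$ as $F_i$ has. This is clear if all edges of $C$ have weight at least $t$, since $C$ then lies in one $t$-class.

Otherwise, delete the edges of weight less than $t$ from $C$, and let $K$ be one of the resulting paths. It lies in one $t$-class. It is also a block, since any larger block containing $K$ is split at an edge of weight less than $t$. Suppose that $k$ edges of the path $K$ are in $F_i$. By \eqref{eq:greedy}, it is enough to prove
\begin{equation}\label{eq:floors}
\lfloor|U_i\cap K|/2\rfloor+\lfloor|U_i^*\cap K|/2\rfloor\ \geq\ k.
\end{equation}

Each end of an edge in $F_i$ creates one hole, in either $P_i$ or $P_i^*$. If a deleted edge at an end of $K$ is in $F_i$, there are at least $2k+1$ holes in $K$, and \eqref{eq:floors} follows. If $K$ lies in a finished block, then $k=0$. In the remaining case, both ends of $K$ are outside $S_i$. So an even number of edges of $K$ have exactly one end in $S_i$. Each of these creates one hole in each matching, and any other edge of $F_i$ creates two holes in the same matching. Hence $|U_i\cap K|$ and $|U_i^*\cap K|$ are even, with sum $2k$. This proves \eqref{eq:floors}, and so \eqref{eq:product}.

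It remains to join $N_i$ to $N_{i+1}$. Let $D=F_i\cup F_{i+1}$, so $|D|\leq q=4\log n$. Both edges of $C$ at the vertex of $S_{i+1}\sm S_i$ are in $D$. Hence $P_i\sm D=P_{i+1}\sm D$, and likewise for $P^*$. Keeping $P_i\sm D$ fixed, use Lemma~\ref{lem:greedy} to go from $N_i$ to the greedy matching on the remaining vertices, and from there to $N_{i+1}$. This takes at most $n$ switches, so the whole path has at most $n^2$.

Choose $j\in\{i,i+1\}$ to minimise $B(N_j)$. Every $M$ on this segment has $B(M)\geq B(N_j)$. So $M^*=N_j^*$ satisfies $B(M)B(M^*)\geq B(X)B(Y)$, by \eqref{eq:product}. Also $M+M^*$ is obtained from $X+Y$ by replacing the edges of $D$. Thus $M^*$ is a $(q,r^q)$-encoding, and Lemma~\ref{lem:encode} applies.
\end{proof}

\begin{theorem}\label{thm:upper}
Every $w$ has a completion with $Z_w\geq(1-\eps)Z_a$, on which the switch chain has mixing time $(n/\eps)^{O(\log n)}\log(2W)$.
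\end{theorem}
\begin{proof}
Take the completion of Lemma~\ref{lem:complete}. Scaling does not change the chain, so Lemmas~\ref{lem:hier} and~\ref{lem:hiermix} give $\trel\leq2n^6(4n^7/\eps)^{4\log n}$. The bound on $|\log b_e|$ gives $\ln(1/\pi_{\min})=O(n^4\eps^{-1}\log(nW))$. Now use \eqref{eq:paths}.
\end{proof}

\subsection{Bipartite graphs}

In a bipartite graph there is no hierarchy to follow, and the encodings have bounded size.

\begin{theorem}\label{thm:bip}
If $G$ is bipartite, then $w$ has a completion with $Z_w\geq(1-\eps)Z_a$, on which the switch chain has mixing time $(n/\eps)^{O(1)}\log(2W)$.
\end{theorem}
\begin{proof}
Repeat the proof of Lemma~\ref{lem:complete}, using only pairs that join the two sides. Each such pair has $\beta\leq a_eg(e)\leq1$, where $\beta=\eta/2$. Let $u,u'$ be on one side, and $v,v'$ on the other. Since $g(uu')=0$, Lemma~\ref{lem:swap} gives
\[ g(uv)g(u'v')\ \leq\ g(uvu'v')+g(uv')g(u'v)\ \leq\ (2/\beta)\,g(uv')g(u'v), \]
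where we used $g(uvu'v')\leq g(u'v)/a_{uv'}$. Hence $a_{uv'}a_{u'v}\leq(2/\beta^3)\,a_{uv}a_{u'v'}$.

Write the current cycle as $u_1v_1\cdots u_kv_k$, with $u_iv_i\in X$. For $1\leq j\leq k$, define on this cycle
\begin{align*}
N_j&=\{v_iu_{i+1}:i<j\}\cup\{u_1v_j\}\cup\{u_iv_i:i>j\},\\
N_j^*&=\{u_iv_i:i<j\}\cup\{u_jv_k\}\cup\{v_iu_{i+1}:j\leq i<k\}.
\end{align*}
The $N_j$ lead from $X$ to $Y$ by switches. The multiset $N_j+N_j^*$ is obtained from $X+Y$ by replacing $u_jv_j,u_1v_k$ with $u_1v_j,u_jv_k$. So we have $(2,2/\beta^3)$-encodings, and Lemma~\ref{lem:encode} and \eqref{eq:paths} complete the proof.
\end{proof}

\section{Slow mixing of local chains}\label{sec:lower}

We now construct graphs which have, in effect, only three perfect matchings. A local chain on a host can pass between them only through states with about $\log n$ defects, in regions of geometrically decreasing size. A host can afford few defects in total, and this will make such states very rare.

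\subsection{Construction}

Fix $d\geq2$, and consider words over the \emph{colours} $1,2,3$. A \emph{node} is a word of length less than $d$ in which no two consecutive letters are equal. The empty word is the \emph{root}. The \emph{children} of a node $x$ are $x1$, $x2$ and $x3$, and a child which is not a node is a \emph{leaf}. Let $V$ consist of the leaves and one more vertex, $\infty$. Then $n=3\cdot2^d-2$.

For a node or leaf $x$, let $T_x$ be the set of nodes with prefix $x$, and $[x]$ the set of leaves with prefix $x$. The size of $[x]$ is odd, and equals $2^{d-|x|+1}-1$ for a non-root node. A pair of vertices \emph{crosses} $x$ if it has exactly one end in $[x]$. Let $p_c(x)$ be the leaf obtained by appending $c$ to $x$ as often as necessary. Below, $i,j,c$ denote the three colours in some order.

For each colour $c$, the graph $G_d$ has the edges
\[ e(x,c)=\{p_c(xi),\,p_c(xj)\}\ \text{ for each node $x$},\qquad e(\infty,c)=\{\infty,\,p_c(\text{root})\}. \]
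The edges of colour $c$ form a perfect matching $M_c$. Each node or leaf $x$ is crossed by exactly one edge of each colour $c$, and this edge meets $[x]$ in $p_c(x)$. Thus $G_d$ is cubic. It arises from $K_4$ by repeatedly replacing vertices with triangles.

Let $\ell(e)$ be the number of non-root nodes crossed by $e$. A word ending in $cc$ is not a node, so $\ell(e)\leq4$ for every edge. We give $e$ the weight $w_e=n^{4-\ell(e)}$.

\subsection{Perfect matchings of \boldmath$G_d$}

An \emph{extended matching} is a pair $(R,F)$, where $R$ is a matching of $G_d$, and $F$ is any partition of its holes into pairs. We call the members of $F$ \emph{chords}. Let $\nu_x$ be the number of edges of $R$ and chords of $F$ that cross $x$. This is odd, and it equals $1$ for the root and for each leaf. A node $x$ is \emph{loose} if $\nu_x\geq3$.

The \emph{defects} of $(R,F)$ are its chords and its loose nodes. A loose node is \emph{located} at itself. A chord between two leaves is located at their longest common prefix, and any other chord is located at $\infty$.

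For $u\in[x]$, define a matching $J(x,u)$ of $[x]\sm\{u\}$ as follows. It is empty if $x$ is a leaf. Otherwise, if $u\in[xc]$, let
\[ J(x,u)=J(xc,u)\cup\{e(x,c)\}\cup J(xi,p_c(xi))\cup J(xj,p_c(xj)). \]
If $u$ is matched outside $[x]$, then $J(x,u)$ makes no node of $T_x$ loose.

\begin{lemma}\label{lem:count}\
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt,topsep=2pt]
\item For each pair $uv$, some extended matching has the chord $uv$ as its only defect.
\item For each non-root node $x$, some extended matching has $x$ as its only defect, with $\nu_x=3$.
\item At most $3\cdot2^{|\Lambda|}$ extended matchings have given chords and a given set $\Lambda$ of loose nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $v=\infty$, use $J(\text{root},u)$. Otherwise $u\in[xi]$ and $v\in[xj]$ for some node $x$. In $M_c$, replace $e(x,c)$ by the chord, and the edges inside $[xi]$ and $[xj]$ by $J(xi,u)$ and $J(xj,v)$.

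(b) Let $x=yc$. Keep the edges of $M_c$ that are not inside $[y]$, and add $e(y,i)$ and $e(y,j)$. Now $x$ is crossed three times, while $yi$, $yj$ and the three children of $x$ are each crossed once. Complete the matching inside these five sets using $J$.

(c) There are at most three choices at $\infty$. Work down from the root. At a node $x$, we know all the chords, and the edges that cross $x$. We must choose a subset of $\{e(x,1),e(x,2),e(x,3)\}$. Since $\nu$ is odd at each child, there are at most two possible subsets, and they are complementary. If no child of $x$ is loose, then the size of the subset is also determined, so there is at most one choice.
\end{proof}

Given a number $s_x>0$ for every node and leaf, let $s(uv)$ be the product of $s_x$ over all $x$ crossed by $uv$. With $s_*=\prod_xs_x$, every extended matching satisfies
\begin{equation}\label{eq:cuts}
s(R)\,s(F)\ =\ s_*\prod_xs_x^{\nu_x-1}.
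\end{equation}
The weighting $w$ is $n^4s$, where $s_x=1/n$ for non-root nodes and $s_x=1$ otherwise. There are fewer than $n/2$ nodes. So, by Lemma~\ref{lem:count}(c),
\[ Z_w/w(M_c)\ \leq\ 3(1+2/n^2)^{n/2}\ \leq\ 3e^{1/n}. \]
Thus $\pi_w(M_c)\geq0.32$ for each colour $c$, when $d$ is large.

\subsection{Hosts for \boldmath$G_d$}

Let $A$ be a set of nodes. A matching $R$ of $G_d$ is \emph{spoilt in $A$} if every extended matching $(R,F)$ has a defect located in $A$. The next lemma says that, in any host, defects in disjoint regions are essentially no more likely than independent rare events.

\begin{lemma}\label{lem:host}
Let $d$ be large, let $M$ be a random perfect matching of a host for $G_d$, and let $R=M\cap E(G_d)$. There is a measure $m$ on the nodes, of total mass at most $1$, such that, for disjoint sets of nodes $A_1,\ldots,A_h$,
\[ \Pr[\,R\text{ is spoilt in each of }A_1,\ldots,A_h\,]\ \leq\ 6\,m(A_1)\cdots m(A_h). \]
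\end{lemma}
\begin{proof}
Let the host have weighting $a$ and vertex set $V\cup V'$, where $V'$ is disjoint from $V$. We have $\Pr[R=M_c]\geq0.3$ for each $c$. In particular, $a$ is positive on $E(G_d)$.

We first choose $s$ so that $a_e=s(e)$ for every edge $e=e(x,c)$ with $x$ a node. Work upwards. At $x$, the three equations prescribe the products $s_{xi}s_{xj}$, and these have a unique positive solution. Then choose $s_{\text{root}}$ so that the largest of the three ratios $\kappa_c=a_e/s(e)$, for $e=e(\infty,c)$, is $1$. Thus $a(R)=\kappa(R)s(R)$, where $\kappa(R)=\kappa_c$ if $e(\infty,c)\in R$, and $\kappa(R)=1$ if $\infty$ is a hole.

For $U\subseteq V$, let $Y(U)$ be the total weight of the perfect matchings of $U\cup V'$ that use no edge of $G_d$. A matching $R$ with holes $U$ has probability $a(R)Y(U)/Z_a$, so $Y(\emptyset)>0$. Put
\[ \omega_{uv}=\frac{Y(\{u,v\})}{Y(\emptyset)\,s(uv)},\qquad \rho=\frac{s_*Y(\emptyset)}{Z_a}. \]
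Applying Lemma~\ref{lem:swap} repeatedly, with second set $V'$, gives $Y(U)\leq Y(\emptyset)\sum_F\omega(F)s(F)$. Here $F$ runs over the partitions of $U$ into pairs. By \eqref{eq:cuts},
\begin{equation}\label{eq:prob}
\Pr[R]\ \leq\ \rho\,\kappa(R)\sum_F\omega(F)\prod_xs_x^{\nu_x-1},
\end{equation}
with equality if $|U|\leq2$. Since $\rho\kappa_c=\Pr[M_c]$, we always have $0.3\leq\rho\kappa(R)\leq1$.

The matchings $R$ from parts (a) and (b) of Lemma~\ref{lem:count} are distinct, and none of them is an $M_c$. So their total probability is at most $0.1$. The equality case of \eqref{eq:prob} now gives
\[ \sum_{uv}\omega_{uv}+\sum_{x}s_x^2\ \leq\ 1/3, \]
where the second sum is over non-root nodes. In particular, $s_x^{\nu_x-1}\leq s_x^2$ for a loose node $x$.

Give each possible chord $uv$ the mass $\omega_{uv}$, and each possible loose node $x$ the mass $2s_x^2$. The total is at most $2/3$. Let $m(A)$ be the mass located in $A$. Sum \eqref{eq:prob} over all $R$ that are spoilt in every $A_l$, and group the extended matchings by their set of defects $\Delta$. By Lemma~\ref{lem:count}(c), each $\Delta$ contributes at most three times the product of the masses of its members. Each $\Delta$ that occurs has a member located in every $A_l$. So the sum is at most $3e^{2/3}\prod_lm(A_l)\leq6\prod_lm(A_l)$.
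\end{proof}

\subsection{A recursive majority}\label{sec:majority}

Fix a measure $m$ on the nodes, a node $x_0$ ending in $1$ with $m(T_{x_0})\leq1$, and an integer $k\geq1$ with $|x_0|+6k<d$. We will \emph{mark} nodes at levels $0,1,\ldots,k$. All will end in $1$, and the only marked node at level $0$ is $x_0$.

Let $x$ be marked, at a level less than $k$. For each $i\in\{2,3\}$, there are four nodes two steps below $xi$. Choose three of them, $z_{i1},z_{i2},z_{i3}$. At least two of the nodes three steps below $z_{ih}$ end in $1$. So one of these, $y_{ih}$, has $m(T_{y_{ih}})\leq m(T_x)/2$. We mark the six nodes $y_{ih}$ at the next level, and call them the \emph{successors} of $x$. Thus
\begin{equation}\label{eq:halve}
m(T_x)\leq2^{-l}\quad\text{for every marked node $x$ at level $l$.}
\end{equation}

For a matching $R$ of $G_d$, define $\phi_x(R)\in\{0,1\}$ at each marked node. At level $k$, let $\phi_x(R)=1$ if and only if $e(x,1)\in R$. At the other levels, let
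\[ \phi_x=\operatorname{maj}(\phi_{y_{21}},\phi_{y_{22}},\phi_{y_{23}})\wedge\operatorname{maj}(\phi_{y_{31}},\phi_{y_{32}},\phi_{y_{33}}). \]
Say that a node $z$ \emph{has colour $c$ in $R$} if every vertex of $[z]$ is covered in $R$ by its edge of colour $c$. In that case, for each marked $y\in T_z$, we have $\phi_y(R)=1$ if and only if $c=1$.

\begin{lemma}\label{lem:decode}
Let $y$ be a successor of $x$, and suppose that $R$ is not spoilt in $T_x\sm T_y$. Then there is a colour $c$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $i\in\{2,3\}\sm\{c\}$ and $z_{ih}$ is not a prefix of $y$, then $z_{ih}$ has colour $c$ in $R$.
\item $\phi_x(R)=1$ if and only if $c=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an extended matching $(R,F)$ with no defect located in $T_x\sm T_y$. Call a node $u$ \emph{regular} if neither $u$ nor any child of $u$ is loose, and no chord is located at $u$. Each child of a regular node $u$ is crossed once, and so is $u$. Hence two of its children are joined to each other, by an edge $e(u,c)\in R$, and the pair crossing $u$ meets $[uc]$. If that pair is an edge of $R$, it must have colour $c$. Therefore, if a regular node is crossed by an edge of $R$ of some colour, so are all its children.

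Let $z$ be the node $z_{ih}$ which is a prefix of $y$. Every node of $T_x\sm T_z$ is regular. In particular, $R$ contains $e(x,c)$ for some $c$, and this edge crosses $xi$ for both $i\neq c$. Following the colour downwards proves (a).

If $c=1$, then (a) shows that at least two inputs of each majority are $1$. If $c\neq1$, it shows that at least two inputs of one majority are $0$. This proves (b).
\end{proof}

A \emph{branch} is a sequence $x_0,x_1,\ldots,x_k$ in which each node is a successor of the previous one. Its \emph{regions} are the disjoint sets $T_{x_l}\sm T_{x_{l+1}}$, for $0\leq l<k$. Let $\cB$ be the set of matchings of $G_d$ that are spoilt in at least $k/2$ regions of some branch.

\begin{lemma}\label{lem:barrier}
If $\phi_{x_0}(R)\neq\phi_{x_0}(R')$ and $|R\oplus R'|<2^{d-|x_0|-6k}$, then $R\in\cB$ or $R'\in\cB$.
\end{lemma}
\begin{proof}
If $\phi$ differs at a marked node of level less than $k$, it differs at one of its successors. So there is a branch along which $\phi(R)$ and $\phi(R')$ differ at every node. We show that, in each region of this branch, $R$ or $R'$ is spoilt.

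Suppose that neither is spoilt in $T_x\sm T_y$. Let $c$ and $c'$ be the colours given by Lemma~\ref{lem:decode}. Exactly one of them is $1$, so there is an $i\in\{2,3\}$ different from both. Some $z=z_{ih}$ then has colour $c$ in $R$, and colour $c'$ in $R'$. Every vertex of $[z]$ meets two edges of $R\oplus R'$. Hence $|R\oplus R'|\geq|[z]|\geq2^{d-|x_0|-6k}$, a contradiction.
\end{proof}

\subsection{Mixing time}

\begin{theorem}\label{thm:lower}
For each $0<\gamma<1$, there is an $\alpha>0$ such that the following holds for all large $d$. On every host for $G_d$, every $n^{1-\gamma}$-local Markov chain has mixing time at least $n^{\alpha\log n}$.
\end{theorem}
\begin{proof}
Use the measure $m$ from Lemma~\ref{lem:host}. Let $x_0$ be the word $1$, and let $k=\lfloor\gamma d/12\rfloor$. Then $2^{d-1-6k}>n^{1-\gamma}$ for large $d$. Let $\cS$ be the set of perfect matchings $M$ of the host such that $R=M\cap E(G_d)$ has $\phi_{x_0}(R)=1$. We have $\phi_{x_0}(M_1)=1$ and $\phi_{x_0}(M_2)=0$. So $\cS$ and its complement each have probability at least $0.3$.

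By Lemma~\ref{lem:barrier}, each transition out of $\cS$ starts or ends at a state with $R\in\cB$. By stationarity, $Q(\cS)\leq2\Pr[R\in\cB]$.

There are $6^k$ branches, and at most $2^k$ ways to choose $h=\lceil k/2\rceil$ regions of a branch. By \eqref{eq:halve}, the product of the masses of these regions is at most $2^{-(0+1+\cdots+(h-1))}$. So Lemma~\ref{lem:host} gives
\[ \Pr[R\in\cB]\ \leq\ 6\cdot12^k\cdot2^{-h(h-1)/2}\ =\ 2^{-k^2/8+O(k)}. \]
Since $k=\Theta(\log n)$, the theorem follows from \eqref{eq:cond}.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the best mixing time of a local chain, for the worst graph with polynomially bounded weights, is $n^{\Theta(\log n)}$. The switch chain attains it. In particular, keeping several matchings does not by itself give polynomial mixing, whatever their number. Some moves must change nearly linearly many edges, as the cycle exchanges of~\cite{OpenAI} can.

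\section{Rejection sampling}\label{sec:reject}

A host must produce a perfect matching of $G$ most of the time. The algorithms of~\cite{JS,JSV} succeed only with inverse polynomial probability, and are then repeated. We show that this freedom does not help a completion, if we make the weights of $G_d$ more extreme. Let $\theta=2^{-n^2}$, and give each edge of $G_d$ the weight $w'_e=\theta^{\ell(e)}$.

\begin{theorem}\label{thm:reject}
For each $0<\gamma<1$, there is an $\alpha>0$ such that the following holds for all large $d$. If $a$ is a completion of $w'$ with $Z_a\leq KZ_{w'}$, then every $n^{1-\gamma}$-local chain with stationary distribution $\pi_a$ has mixing time at least $n^{\alpha\log n}/K$.
\end{theorem}
\begin{proof}
We may assume that $K\leq n^{\log n}$. Let $s_x=\theta$ for non-root nodes, and $s_x=1$ otherwise. Write $a=w'+b$, and $\omega_{uv}=b_{uv}/s(uv)$. Choose an extended matching $(R,F)$ with probability proportional to its weight $\omega(F)\prod_xs_x^{\nu_x-1}$. By \eqref{eq:cuts}, $M=R\cup F$ has distribution $\pi_a$.

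By Lemma~\ref{lem:count}(c), we have $Z_{w'}\leq4s_*$, so the total weight is between $3$ and $4K$. Hence each $\omega_{uv}\leq4K$, by Lemma~\ref{lem:count}(a). There are at most $(2n)^n$ extended matchings. So the probability that some node is loose is at most $(8nK)^n\theta^2\leq\theta$.

Let $m(A)$ be the sum of $\omega_{uv}$ over the chords located in $A$. Let $m_c(A)$ be the part of this sum from chords joining $[xi]$ to $[xj]$, for some $x\in A$ and $i,j\neq c$. Let $I$ be the set of nodes of length $d_0=\lceil\gamma d/4\rceil$ that end in $1$, so that $|I|=2^{d_0-1}$. The modification of $M_c$ in Lemma~\ref{lem:count}(a) can be made independently inside each $[x]$ with $x\in I$. Therefore $\prod_{x\in I}(1+m_c(T_x))\leq4K$ for each $c$, and so $\prod_{x\in I}(1+m(T_x))\leq(4K)^3$. For large $d$, it follows that some $x_0\in I$ has $m(T_{x_0})\leq1$.

Mark nodes as in section~\ref{sec:majority}, starting from $x_0$, with $k=\lfloor\gamma d/12\rfloor$. Again $2^{d-d_0-6k}>n^{1-\gamma}$ for large $d$. If $M\cap E(G_d)$ is spoilt in a region, then $(R,F)$ has a defect located there. This is because moving a chord which is an edge of $G_d$ from $F$ to $R$ creates no new defect.

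Condition on there being no loose node, and on all edges and chords that are not inside $[x_0]$. Exactly one of these meets $[x_0]$, say at $u$. By the proof of Lemma~\ref{lem:count}(c), each set of chords inside $[x_0]$ can be completed in at most one way. The empty set can be completed by $J(x_0,u)$. So the conditional probability that each of the regions $A_1,\ldots,A_h$ contains a defect is at most $e\prod_lm(A_l)$. As in Theorem~\ref{thm:lower},
\[ \Pr[\,M\cap E(G_d)\in\cB\,]\ \leq\ \theta+2^{-k^2/8+O(k)}. \]
Each value of $\phi_{x_0}$ has probability at least $1/(4K)$. The result follows from Lemma~\ref{lem:barrier} and~\eqref{eq:cond}.
\end{proof}

We do not know whether Theorem~\ref{thm:reject} remains true when extra vertices are allowed, as they are in Theorem~\ref{thm:lower}.

\end{document}
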